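# A counting proof of the Kesseböhmer–Niemann theorem on spectral dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer and Niemann related the spectral dimensions of the Kreĭn–Feller operator of an arbitrary finite measure on $(0,1)$ to its partition entropies, its $L^q$-spectrum and its coarse multifractal dimensions. We derive their main theorem from the min–max principle and two elementary counting lemmas. The proof also gives more: the lower spectral dimension equals both lower partition entropies. Hence their necessary condition and their sufficient condition for the existence of the spectral dimension are equivalent.

## 1. The theorem

Let $\nu$ be a Borel measure on $(0,1)$ of total mass $M\in(0,\infty)$. Atoms are allowed. For an interval $I$ of length $|I|$, put
$$J(I)=\nu(I)\,|I|.$$
Logarithms are to base 2, and $\log^+t=\log\max(1,t)$. The *lower* and *upper exponents* of a function $G\ge0$ are the lower and upper limits of $\log^+G(x)/\log x$ as $x\to\infty$. The following definitions are those of [1].

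**Eigenvalues.** Let $H=H_0^1(0,1)$, $\mathcal E(f)=\int_0^1(f')^2\,dt$ and $\|f\|_\nu^2=\int f^2\,d\nu$. Let $H_\nu$ consist of the $f\in H$ that are affine on each component of $[0,1]\setminus\operatorname{supp}\nu$. The Kreĭn–Feller operator is the operator in $L^2(\nu)$ associated with the form $\mathcal E$ on $H_\nu$. Let $N(x)$ count its eigenvalues not exceeding $x$. The exponents $\underline s,\overline s$ of $N$ are the *lower and upper spectral dimensions*.

**Partitions.** Call $(a,b]\subset(0,1]$ *admissible* if neither $a$ nor $b$ is an atom of $\nu$. For $m>1$, let $\langle I\rangle_m$ be the interval concentric with $I$ of length $|I|/m$. Whether it contains its endpoints will not matter.

- $R(x)$ is the least size of a partition of $(0,1]$ into admissible intervals $I$ with $J(I)<1/x$. Its exponents $\underline h,\overline h$ are the *partition entropies*.
- $L_m(x)$ is the largest number of disjoint admissible intervals $I$ with $J(\langle I\rangle_m)\ge \frac{4}{(m-1)x}$. Its exponents $\underline h^m,\overline h^m$ are the *$m$-reduced partition entropies*.

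**The $L^q$-spectrum.** For $n\ge0$, let $\mathcal D_n$ be the set of dyadic intervals $((i-1)2^{-n},i2^{-n}]$ of positive $\nu$-measure. Put
$$S_n(q)=\sum_{Q\in\mathcal D_n}J(Q)^q,\qquad \beta_n(q)=\frac1n\log\sum_{Q\in\mathcal D_n}\nu(Q)^q=q+\frac1n\log S_n(q)\quad(n\ge1).$$
Once $2^n>M$, the function $S_n$ is strictly decreasing and $S_n(0)\ge1>S_n(1)$. So $\beta_n$ has a unique fixed point $q_n\in[0,1)$, characterised by $S_n(q_n)=1$. Set $\overline q=\limsup_n q_n$.

**Coarse multifractal dimensions.** For $\alpha>0$, let $\mathcal N_\alpha(n)$ count the $Q\in\mathcal D_n$ with $\nu(Q)\ge2^{-\alpha n}$. Let $\underline F(\alpha)$ and $\overline F(\alpha)$ be the lower and upper limits of $\frac1n\log^+\mathcal N_\alpha(n)$, and set
$$\underline F=\sup_{\alpha>0}\frac{\underline F(\alpha)}{1+\alpha},\qquad \overline F=\sup_{\alpha>0}\frac{\overline F(\alpha)}{1+\alpha}.$$

**Theorem.** *For every $m>1$,*
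$$\underline F\le\underline h^m=\underline s=\underline h\le\overline h=\overline h^m=\overline s=\overline q=\overline F\le\tfrac12.\tag{1}$$
*Consequently:*

1. *The conditions $\underline s=\overline s$, $\ \underline h=\overline h$ and $\ \sup_{m>1}\underline h^m=\overline h$ are equivalent. When they hold, the spectral dimension equals $\overline h$.*
2. *If $\underline F=\overline F$, all nine exponents in (1) coincide.*
3. *If $\underline h^m\ge1/2$ for some $m>1$, then $\underline s=\overline s=\overline h=1/2$.*

## 2. Earlier work and what is new

Kesseböhmer and Niemann [1, Theorem 1.1] proved, for $1<m\le3$, that
$$\underline F\le\underline h^m\le\underline s\le\underline h\le\overline h=\overline h^m=\overline s=\overline q=\overline F\le\tfrac12 .$$
Their theorem includes assertions 2 and 3. In place of assertion 1, it says that $\underline h=\overline h$ is necessary for $\underline s=\overline s$, and that $\sup_{m>1}\underline h^m=\overline h$ is sufficient. They later extended the combinatorial part to general set functions [2] and the spectral result to higher dimensions [3]. The main theorems there also give only inequalities between the lower exponents.

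Related results come from the theory of strings and canonical systems. Kac [5] gave an integral formula for the order of a string, which corresponds to $\overline s$, and Romanov [6] characterised it by coverings. Langer, Reiffenstein and Woracek [7] estimate a Stieltjes transform of the eigenvalue counting function by a partition count, up to a logarithmic factor. None of these results is used below.

**The simplification.** We compare every quantity in (1) with a single count:
$$B_n(x)=\#\{Q\in\mathcal D_n:J(Q)\ge1/x\},\qquad B(x)=\max_{n\ge0}B_n(x).$$
Only $O(\log x)$ levels contribute, so the best single level already determines both exponents of $L_m$, $N$ and $R$ (Lemma 1). Within one level, Markov's inequality is sharp at some threshold, up to a factor $n+1$ (Lemma 2). This removes three parts of the original proof.

| In [1] | Here |
|---|---|
| A large deviation lemma, tilted measures, subdifferentials, a uniformly convergent subsequence of $(\beta_n)$, and approximation by points of differentiability (§4.3) | The bound $\sum_{j\le2^n}1/j\le n+1$ |
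| Direct-sum forms and sub- and superadditivity of counting functions (§2.2) | A dimension count in $H$ |
| Bi-Lipschitz invariance of the eigenvalues and of the $L^q$-spectrum, used to move atoms off the dyadic points (§§2.2, 4.1) | A short interval around each cut point |

**The strengthening.** The equalities $\underline h^m=\underline s=\underline h$, the resulting equivalence in assertion 1, and the extension to all $m>1$ are, to my knowledge, new.

**Borrowed ideas.** Adaptive bisection goes back to Birman and Solomjak [8]. The trapezoidal test functions, the enlargement of dyadic intervals and the local Poincaré inequality are used as in [1]. A stopping partition is also estimated by summing over logarithmically many levels in [4]. Lemma 2 is the standard comparison of the $\ell^q$ and weak $\ell^q$ norms of a finite sequence.

## 3. Proof

### The min–max principle

The only spectral fact we need is
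$$N(x)=\max\bigl\{\dim V:\ V\subset H\text{ a subspace},\ \mathcal E(f)\le x\|f\|_\nu^2\text{ for all }f\in V\bigr\}.\tag{2}$$
We check that it applies to the operator as defined above.

Give $H$ the Hilbert norm $\mathcal E^{1/2}$, and let $Z$ be the closed subspace of functions vanishing on $\operatorname{supp}\nu$. A function orthogonal to $Z$ satisfies $f''=0$ in each gap of the support, so $Z^\perp\subset H_\nu$. Since $H_\nu\cap Z=\{0\}$, we get $H_\nu=Z^\perp$. The natural map $H\to L^2(\nu)$ is compact, with dense range and kernel $Z$. The textbook min–max principle therefore gives (2) with $H_\nu$ in place of $H$.

The orthogonal projection $H\to H_\nu$ preserves $\|\cdot\|_\nu$ and does not increase $\mathcal E$. It is injective on every $V$ in (2), because $f\in V\cap Z$ forces $\mathcal E(f)=0$. This proves (2).

### One level suffices

**Lemma 1.** *Let $m>1$, and let $k>m$ be an odd integer. For $x\ge1/M$,*
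$$\Bigl\lfloor\tfrac1k\,B\bigl(\tfrac{m-1}4x\bigr)\Bigr\rfloor\le L_m(x)\le N(x)\le R(x)\le1+2\bigl(1+\log(Mx)\bigr)B(x).$$

*Proof.* We prove the four inequalities from left to right.

(a) Put $y=(m-1)x/4$, and choose $n$ with $B_n(y)=B(y)$. List the intervals counted by $B_n(y)$ from left to right, and form $\lfloor B(y)/k\rfloor$ consecutive groups of $k$.

Let $Q$ be the middle member of a group. Choose a concentric interval $I$ with $m|Q|<|I|<k|Q|$ whose endpoints avoid the countably many atoms. The group has $(k-1)/2$ members on each side of $Q$, so $I$ lies in the convex hull of the group. The intervals $I$ are therefore disjoint and admissible. Finally, $\langle I\rangle_m\supset Q$ gives $J(\langle I\rangle_m)\ge1/y$.

(b) Take a family as in the definition of $L_m(x)$. For each member $I$, let $f_I\in H$ equal $1$ on $\langle I\rangle_m$, vanish outside $I$, and be affine on the two remaining pieces. Each piece has length $(m-1)|\langle I\rangle_m|/2$, so
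$$\mathcal E(f_I)=\frac4{(m-1)|\langle I\rangle_m|}\le x\,\nu(\langle I\rangle_m)\le x\|f_I\|_\nu^2 .$$
The $f_I$ are non-zero and orthogonal for both quadratic forms. Their span is thus allowed in (2).

(c) Take a partition $P$ as in the definition of $R(x)$ and a subspace $V$ as in (2). Suppose that $f\in V$ vanishes at the left endpoint of every $I\in P$. By Cauchy–Schwarz, $f^2\le|I|\int_I(f')^2$ on $I$. Hence
$$\mathcal E(f)\le x\|f\|_\nu^2\le x\max_{I\in P}J(I)\cdot\mathcal E(f).$$
Since $x\max_{I\in P} J(I)<1$, we get $f=0$. So evaluation at the left endpoints is injective on $V$, and $\dim V\le\#P$.

(d) Starting from $(0,1]$, keep bisecting every interval with $J\ge1/x$. An interval of level $n$ has $J\le M2^{-n}$, so cuts occur only at levels $0\le n\le\log(Mx)$. There are at most $B(x)$ cuts per level. The process therefore stops after $p\le(1+\log(Mx))B(x)$ cuts, leaving $p+1$ intervals with $J<1/x$.

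The cut points may be atoms. Enclose them in the interiors of $p$ disjoint admissible intervals of length less than $1/(Mx)$. Together with what remains of the old intervals, these partition $(0,1]$ into at most $2p+1$ admissible intervals with $J<1/x$. ∎

### One threshold suffices

**Lemma 2.** *Let $n\ge0$ and $q\ge0$. Then*
$$B_n(x)\le x^qS_n(q)\quad\text{for every }x>0,\qquad B_n(x)\ge\frac{x^qS_n(q)}{n+1}\quad\text{for some }x\ge\frac{2^n}M .$$

*Proof.* Each interval counted by $B_n(x)$ contributes at least $x^{-q}$ to $S_n(q)$. This gives the first bound.

For the second, arrange the numbers $J(Q)$, $Q\in\mathcal D_n$, as $a_1\ge\dots\ge a_r>0$, where $r\le2^n$. Since $\sum_j a_j^q=S_n(q)$ and $\sum_{j\le r}1/j\le n+1$, some $j$ satisfies
$$a_j^q\ge\frac{S_n(q)}{(n+1)\,j}.$$
Take $x=1/a_j$. Then $x\ge2^n/M$ and $B_n(x)\ge j\ge x^qS_n(q)/(n+1)$. ∎

### Proof of the theorem

Exponents are unaffected by additive constants, constant or logarithmic factors, and constant rescaling of $x$. By Lemma 1, the functions $L_m$, $N$ and $R$ therefore have the same exponents as $B$:
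$$\underline h^m=\underline s=\underline h=\liminf_{x\to\infty}\frac{\log^+B(x)}{\log x},\qquad \overline h^m=\overline s=\overline h=\limsup_{x\to\infty}\frac{\log^+B(x)}{\log x}.\tag{3}$$
Also, each $B_n$ is non-decreasing, and $\mathcal N_\alpha(n)=B_n(2^{(1+\alpha)n})$. Four comparisons remain.

**$\underline F\le\underline s$ and $\overline F\le\overline s$.** Fix $\alpha>0$. If $n\ge1$ and $2^{(1+\alpha)n}\le x<2^{(1+\alpha)(n+1)}$, then
$$\frac{\log^+B(x)}{\log x}\ge\frac{\log^+\mathcal N_\alpha(n)}{(1+\alpha)(n+1)}.$$
Take lower and upper limits, and then the supremum over $\alpha$.

**$\overline s\le\overline q$.** Let $q>\overline q$, and choose $n_0$ such that $S_n(q)\le1$ for all $n>n_0$. By Lemma 2 and the trivial bound $B_n\le2^n$, we have $B(x)\le\max(2^{n_0},x^q)$. Hence $\overline s\le q$.

**$\overline q\le\overline F$.** We may assume $\overline q>0$. Apply Lemma 2 with $q=q_n$, and write the resulting threshold as $x_n=2^{(1+\alpha_n)n}$. Then $\alpha_n\ge-(\log M)/n$ and, since $S_n(q_n)=1$,
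$$(1+\alpha_n)q_n-\frac{\log(n+1)}n\le\frac{\log B_n(x_n)}n\le1.\tag{4}$$
Pass to a subsequence along which $q_n\to\overline q$. By (4), $\alpha_n$ is bounded along it, so we may also assume $\alpha_n\to a\ge0$. For any $\alpha>a$, we eventually have $\mathcal N_\alpha(n)\ge B_n(x_n)$ along this subsequence. Then (4) gives $\overline F(\alpha)\ge(1+a)\overline q$. Divide by $1+\alpha$ and let $\alpha\downarrow a$.

**$\overline s\le1/2$.** The intervals counted by $B_n(x)$ are disjoint, and each has mass at least $2^n/x$. Hence $B_n(x)\le\min(2^n,Mx2^{-n})\le\sqrt{Mx}$.

Together with (3), these comparisons prove (1). Assertions 1–3 follow at once. ∎

## 4. Complements

The proof of the theorem is complete, and it does not depend on this section.

### The fixed point of the $L^q$-spectrum

The $L^q$-spectrum $\beta=\limsup_n\beta_n$ is finite, convex and non-increasing on $(0,\infty)$, and hence continuous there. For large $n$, the difference $\beta_n(q)-q$ has the sign of $q_n-q$. So $\beta(q)\ge q$ for $0<q<\overline q$, and $\beta(q)\le q$ for $q>\overline q$. Thus $\overline s=\overline q$, when positive, is the unique fixed point of $\beta$ in $(0,\infty)$.

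### The existence criterion

Lemma 2 also replaces the large deviation argument in the second theorem of [1].

**Corollary** ([1, Theorem 1.2]). *Suppose that $\beta_n$ converges pointwise on some interval $(\overline q-\varepsilon,\overline q)$, or that $\beta_n(\overline q)$ converges and $\beta$ is differentiable at $\overline q$. Then $\underline F=\overline F$.*

*Proof.* We may assume $\overline q>0$. A convex function is differentiable off a countable set. So either hypothesis provides points $q\in(0,\overline q]$, equal or arbitrarily close to $\overline q$, at which $\beta_n$ converges and $\beta$ is differentiable. It suffices to show $\underline F\ge q$ for each such $q$.

Let $x_n=2^{(1+\alpha_n)n}$ be the threshold given by Lemma 2 for this $q$. For each fixed $p>0$, the two bounds of that lemma give
$$q\alpha_n+\beta(q)-o(1)\le\frac{\log B_n(x_n)}n\le p\alpha_n+\beta(p)+o(1).$$
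Thus $\limsup_n(q-p)\alpha_n\le\beta(p)-\beta(q)$. Letting $p\to q$ from each side shows that $\alpha_n\to a:=-\beta'(q)\ge0$. For $\alpha>a$, we obtain
$$\underline F(\alpha)\ge qa+\beta(q)\ge(1+a)q.$$
Divide by $1+\alpha$ and let $\alpha\downarrow a$. ∎

### The remaining inequalities can be strict

An example with $\underline h<\overline h$ is given in [1, §5.2]. Here is one with $\underline F<\underline s=\overline s$.

For $j\ge1$, let $n_j$ be the power of two in $[2j,4j)$, and put
$$\nu=\sum_{j\ge1}\nu_j,\qquad \nu_j=2^{n_j-6j}\sum_{i=1}^{2^j}\delta_{i2^{-n_j}}.$$
Each $\nu_j$ is carried by $(0,2^{j-n_j}]\subset(0,\frac12]$ and has mass at most $2^{-j}$, so $M\le1$. Since $B_{n_j}(2^{6j})\ge2^j$, formula (3) gives $\underline s\ge1/6$.

For the upper bounds, direct counting gives
$$\sum_{Q\in\mathcal D_n}\bigl(\nu_j(Q)|Q|\bigr)^{1/6}\le\begin{cases}2^{-(n-n_j)/6},&n\ge n_j,\\ 2^{-2(n_j-n)/3},&n_j-j\le n<n_j,\\ 2^{-(n+j)/6},&n<n_j-j.\end{cases}$$
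The first two cases force $j\le n$. By subadditivity of $t\mapsto t^{1/6}$,
$$S_n(1/6)\le\sum_{j=1}^{n}2^{-|n-n_j|/6}+9\cdot2^{-n/6}\le n+9.$$
Only levels $n\le\log x$ contribute to $B(x)$, so Lemma 2 gives $B(x)\le(9+\log x)x^{1/6}$ for $x\ge1$. Hence $\underline s=\overline s=1/6$.

If $n=3\cdot2^i$, then $|n-n_j|\ge n/3$ for every $j$, and so $S_n(1/6)\le(n+9)2^{-n/18}$. Along these $n$, Lemma 2 and the bound $B_n\le2^n$ give
$$\underline F(\alpha)\le\min\Bigl(1,\ \frac{1+\alpha}6-\frac1{18}\Bigr)\le\frac3{19}(1+\alpha).$$
Therefore $\underline F\le3/19<1/6$. In particular, the condition $\underline F=\overline F$ is not necessary for the spectral dimension to exist.
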